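\documentclass[11pt, oneside]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\hf}{{[f]}}
\newcommand{\ev}{{\langle f\rangle}}
\newcommand{\nc}{{\Box}}
\newcommand{\ps}{{\Diamond}}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\Nxt}{\mathrm{Nxt}}
\newcommand{\KM}{\mathsf{KM}}
\newcommand{\SInd}{\mathsf{SInd}}
\newcommand{\AInd}{\mathsf{AInd}}
\newcommand{\Unf}{\mathsf{Unf}}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fr}{\mathfrak r}
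\newcommand{\fs}{\mathfrak s}

\begin{document}
\title{Axiomatizing Dynamic Topological Logic without tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dynamic Topological Logic ($\mathcal{DTL}$) has a complete axiomatization once its language is enriched with the polyadic tangled closure, and it has no finite axiomatization in its original language.

Here we axiomatize $\mathcal{DTL}$ in the original language. It suffices to add to the system of Kremer and Mints a one-premise induction rule with fresh variables. The rule can also be replaced by an explicit family of axioms, so that only the standard rules remain. These axioms involve unboundedly many variables, and we show that this is unavoidable. The same method gives a finitary calculus for Alexandrov spaces and proves Fern\'andez-Duque's conjecture on the axiomatization of minimal systems.
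\end{abstract}

\section{Introduction}

Dynamic Topological Logic ($\mathcal{DTL}$) describes a continuous map $f$ acting on a topological space by means of three modalities: closure ($\ps$), next ($\nx$) and henceforth ($\hf$). The first two were combined by Artemov, Davoren and Nerode \cite{arte}. The third was added by Kremer and Mints \cite{kmints}, who proposed a calculus $\KM$ for the resulting language $\mathsf L$.

Fern\'andez-Duque \cite{axiom} obtained a complete calculus $\mathsf{DTL}^\ast$ by passing to a larger language, in which $\ps$ acts on finite sets of formulas as the \emph{tangled closure} \cite{do}. He then showed that $\KM$ is incomplete and that no finite set of axioms repairs it \cite{nonfin}. This left the problem of finding a finitary axiomatization within $\mathsf L$, which is raised in \cite{nonfin} and again in \cite{untangled}.

In this paper we solve that problem. We prove that $\KM$ becomes complete after adding a rule of \emph{simulation induction} (Theorem \ref{main}), or, alternatively, an explicit family of axioms (Theorem \ref{orthodox}).

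The obstacle is that temporal induction has to be applied to the property of being simulated by a finite model, which $\mathsf L$ cannot define \cite{simulability}. However, $\mathsf L$ can say that \emph{given} sets form a simulation. Our rule is induction for the statement that such sets exist: one assumes that fresh variables form a simulation now, and exhibits formulas which yield one at the next step. The main new point is that the required formulas can always be written without tangles (Lemmas \ref{split} and \ref{palette}).

The closest earlier results, and what we add to them, are as follows.
\begin{description}
\item[Arbitrary systems.] $\mathcal{DTL}$ is undecidable \cite{konev} and recursively enumerable \cite{nondet}. Chopoghloo and Moniri \cite{chopo} axiomatize it in $\mathsf L$ using a rule with infinitely many premises. A finite axiomatization in $\mathsf L$ is known for scattered spaces, with $\ps$ read as the Cantor derivative; there tangles are trivial \cite{untangled}. Our calculi cover all spaces and have finite derivations.
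\item[Lower bounds.] We strengthen the result of \cite{nonfin} for $\mathsf L$: even infinitely many axioms and truth-preserving rules do not suffice if they involve boundedly many variables (Theorem \ref{variables}).
\item[Alexandrov spaces.] This class has a different logic \cite{kmints}, for which an infinitary calculus is given in \cite{chopo}. Vooijs and Fern\'andez-Duque \cite{vooijs} recently proved by model search that it is recursively enumerable. We give an explicit finitary calculus (Theorem \ref{alex}).
\item[Minimal systems.] Their logic is decidable \cite{minimal}, and an axiomatization with tangles and a universal modality is conjectured in \cite[Conjecture 15.1]{axiom}. We prove the conjecture, along with a version without tangles (Theorem \ref{minimal}).
\end{description}

Our argument follows the plan of \cite{axiom}. Quasimodels and their limit models come from \cite{nondet}, and the use of Kruskal's theorem from \cite{pml,konev}. Rules with fresh variables are familiar from Gabbay's work \cite{gabbay}. We prove the versions of these tools that we need, apart from Kruskal's theorem itself.

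The paper is organized as follows. Sections \ref{secdtl} and \ref{secax} give the semantics and the calculus. Section \ref{secstates} develops the combinatorics of finite states, and Section \ref{secpal} connects them with formulas. Sections \ref{secquasi} and \ref{seccan} construct quasimodels, from which completeness follows in Section \ref{seccomp}. Section \ref{secelim} replaces the rule by axioms and Section \ref{secvar} proves the lower bound. Sections \ref{secalex} and \ref{secmin} treat Alexandrov spaces and minimal systems, and Section \ref{secconc} lists some questions.

\section{Dynamic Topological Logic}\label{secdtl}

We regard a preorder $\peq$ as a topological space whose open sets are the downward closed sets. Such spaces are called \emph{Alexandrov}, and the continuous maps between them are the monotone ones. We write $u\sim v$ if $u\peq v\peq u$, and $u\prec v$ if $u\peq v$ and $u\not\sim v$. The $\sim$-classes are \emph{clusters}.

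The language $\mathsf L$ is built from propositional variables using $\neg,\wedge,\ps,\nx,\hf$. The duals of $\ps$ and $\hf$ are $\nc$ and $\ev$.

\begin{definition}[dynamic topological model]
A \emph{dynamic topological system} (dts) is a topological space $X$ with a continuous map $f\colon X\to X$. A \emph{model} is a dts with a set $\val p\subseteq X$ for each variable $p$. The Boolean connectives are read classically, and
\[\val{\ps\varphi}=\overline{\val\varphi},\qquad\val{\nx\varphi}=f^{-1}\val\varphi,\qquad\val{\hf\varphi}=\bigcap_{n\geq0}f^{-n}\val\varphi.\]
A formula $\varphi$ is \emph{valid on} a dts if $\val\varphi=X$ in every model based on it, and \emph{valid} if it is valid on every dts.
\end{definition}

Two extensions of $\mathsf L$ are needed only for Section \ref{secmin}. The language $\mathsf L^\ast$ has formulas $\ps\Gamma$ for finite nonempty sets $\Gamma$. A family $\mathcal S$ of sets is \emph{tangled} in $E$ if $E\subseteq\overline{A\cap E}$ for all $A\in\mathcal S$, and $\val{\ps\Gamma}$ is the largest set in which $\{\val\gamma:\gamma\in\Gamma\}$ is tangled. We identify $\ps\{\gamma\}$ with $\ps\gamma$; when working in $\mathsf L$, the reader should take every $\Gamma$ below to be a singleton. The languages $\mathsf L_\forall$ and $\mathsf L^\ast_\forall$ add the universal modality $\forall$, with dual $\exists$. Here $\val{\forall\varphi}$ is $X$ if $\val\varphi=X$, and is empty otherwise.

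\section{The axiomatization}\label{secax}

The calculus $\KM$ has the propositional tautologies, the axioms of $\mathsf{S4}$ for $\ps$ and $\nc$, and the axioms
\begin{gather*}
\neg\nx p\leftrightarrow\nx\neg p,\qquad \nx(p\wedge q)\leftrightarrow\nx p\wedge\nx q,\qquad \ps\nx p\to\nx\ps p,\\
\hf(p\to q)\to(\hf p\to\hf q),\qquad \hf p\to p\wedge\nx\hf p,\\
\hf(p\to\nx p)\to(p\to\hf p).
\end{gather*}
Its rules, which we call \emph{standard}, are modus ponens, substitution, and necessitation for $\nc$, $\nx$ and $\hf$. It is sound \cite{kmints}, and it derives $\hf p\leftrightarrow p\wedge\nx\hf p$.

The calculus $\mathsf{DTL}^\ast$ of \cite{axiom} extends $\KM$ to $\mathsf L^\ast$ by the axioms\footnote{Distributivity for $\hf$ is used in \cite{axiom} without being listed. We count it as an axiom throughout.}
\begin{gather*}
\textstyle\bigwedge\Gamma\to\ps\Gamma,\qquad\ps\ps\Gamma\to\ps\Gamma,\qquad\ps\{\nx\gamma:\gamma\in\Gamma\}\to\nx\ps\Gamma,\\
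\textstyle\ps\Gamma\to\bigwedge_{\gamma\in\Gamma}\ps(\gamma\wedge\ps\Gamma),\qquad
\nc\big(p\to\bigwedge_{\gamma\in\Gamma}\ps(p\wedge\gamma)\big)\to(p\to\ps\Gamma).
\end{gather*}
The last two are $\mathsf{Fix}_\ps$ and $\mathsf{Ind}_\ps$. A \emph{logic} is a set of formulas, in one of our four languages, which is closed under the standard rules and contains $\KM$, as well as $\mathsf{DTL}^\ast$ if the language has tangles.

Let $P$ be a finite preorder, and let $\vec\xi,\vec\psi$ be families of formulas indexed by $P$. Put
\[\Sim_P(\vec\xi,\vec\psi)=\nc\bigwedge_{u\in P}\Big(\xi_u\to\psi_u\wedge\bigwedge_{v\peq u}\ps\xi_v\Big).\]
This says that, near the current point, the $\xi_u$ describe a simulation of $P$ with labels $\psi_u$. For $U\subseteq P$ we write $\xi_U=\bigvee_{u\in U}\xi_u$, and $\nx\vec\psi$ is the family of the formulas $\nx\psi_u$.

\begin{definition}[simulation induction]
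The rule $\SInd$ is
\[\frac{q_U\wedge\Sim_P(\vec q,\vec\psi)\ \to\ \varphi\wedge\xi_U\wedge\Sim_P(\vec\xi,\nx\vec\psi)}{q_U\wedge\Sim_P(\vec q,\nx\vec\psi)\ \to\ \nx\hf\varphi},\]
where $P$ is a finite preorder, $U\subseteq P$, and the $q_u$ are distinct variables which do not occur in $\varphi$ or $\vec\psi$. They may occur in $\vec\xi$.
\end{definition}

It is convenient to treat sets and formulas together. A \emph{closure algebra} is a Boolean algebra with an operator $\ps$ obeying the laws of $\mathsf{S4}$. The powerset of a space and the Lindenbaum algebra of a logic are examples. We often use that $o\wedge\ps a\leq\ps(o\wedge a)$ when $o$ is \emph{open}, that is, when $o=\nc o$.

\begin{definition}[witness]
Let $\vec a,\vec b$ be families in a closure algebra, indexed by $P$. Then $\vec a$ is a \emph{witness} for $\vec b$ if $a_u\leq b_u\wedge\ps a_v$ whenever $v\peq u$; equivalently, if $\Sim_P(\vec a,\vec b)=1$.
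\end{definition}

\begin{lemm}\label{wit}
\begin{enumerate}
\item Witnesses for $\vec b$ are closed under finite componentwise joins. In the powerset of a space there is a greatest one.
\item For every $\vec a$, the elements $a_u\wedge\Sim_P(\vec a,\vec b)$ form a witness for $\vec b$.
\item In a dts, if $\vec A$ is a witness for $f^{-1}\vec B$, then $f(\vec A)$ is a witness for $\vec B$.
\end{enumerate}
\end{lemm}

\begin{proof}
These follow, respectively, from the monotonicity of $\ps$, the openness of $\Sim_P(\vec a,\vec b)$, and the inclusion $f(\overline A)\subseteq\overline{f(A)}$.
\end{proof}

\begin{prop}\label{sound}
If the premise of $\SInd$ is valid on a dts, then so is the conclusion.
\end{prop}

\begin{proof}
Fix a model on the dts, and let $\vec T$ be the greatest witness for $\val{\vec\psi}$. By Lemma \ref{wit}, for any family of sets $\vec A$,
\begin{equation}\label{push}
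A_U\cap\Sim_P(\vec A,f^{-1}\val{\vec\psi})\subseteq f^{-1}(T_U).
\end{equation}
Reinterpret each $q_u$ as $T_u$; this does not affect $\varphi$ or $\vec\psi$. The premise and (\ref{push}) give $T_U\subseteq\val\varphi\cap f^{-1}(T_U)$, so $T_U\subseteq\val{\hf\varphi}$. Now (\ref{push}), applied to the original values of $\vec q$, yields the conclusion.
\end{proof}

\begin{example}\label{pers}
With $i,j$ ranging over $1,\dots,k$, let
\[\mathsf{Stay}=\bigwedge_i\Big(p_i\wedge\bigwedge_j\ps p_j\to\nx p_i\Big),\qquad
\mathsf{Pers}_k=\Big(\nc\bigwedge_j\ps p_j\wedge\hf\nc\mathsf{Stay}\to\hf\ps p_1\Big).\]
To derive $\mathsf{Pers}_k$, let $P$ be a cluster $\{1,\dots,k\}$ below a point $0$. Take $U=\{0\}$, $\psi_0=\hf\nc\mathsf{Stay}$ and $\psi_i=p_i$. Then $\KM$ proves the premise of $\SInd$ with $\vec\xi=\vec q$ and $\varphi=\ps p_1$. Premise and conclusion together give $q_0\wedge\Sim_P(\vec q,\vec\psi)\to\hf\ps p_1$. It remains to substitute the antecedent of $\mathsf{Pers}_k$ for $q_0$ and $p_i\wedge\nc\bigwedge_j\ps p_j$ for $q_i$, as these formulas form a witness for $\vec\psi$.
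\end{example}

\section{States}\label{secstates}

A \emph{palette} is a finite set $C$ of \emph{colours} with a preorder $\peq$ and a binary relation $R$. We fix a palette in this section.

\begin{definition}[state]
A \emph{state} $\fw$ is a finite preorder $|\fw|$ with a colouring $\ell_\fw\colon|\fw|\to C$ and a distinguished greatest element $0_\fw$, its \emph{root}, such that the elements above any given one are pairwise comparable. We write $\ell(\fw)$ for $\ell_\fw(0_\fw)$ and identify isomorphic states.

For $u\in|\fw|$, the \emph{substate} $\fw\res u$ is the restriction of $\fw$ to $\{v:v\peq u\}$, with root $u$. We write $\fv\unlhd\fw$ if there is a monotone, colour-preserving map $|\fv|\to|\fw|$ sending root to root.
\end{definition}

A state $\fw$ is \emph{saturated} if, whenever $d\peq\ell_\fw(u)$, some $v\peq u$ has colour $d$. Substates of saturated states are saturated.

Every state $\fw$ extends to a saturated state $\fw^+$ with the same root. To obtain it, attach strictly below each $u\in|\fw|$ a copy of the \emph{unravelling} of its colour $c$. The elements of the unravelling are the tuples $(K_0,\dots,K_j,d)$, where $K_0\succ\dots\succ K_j$ are clusters of $C$ with $c\in K_0$ and $d\in K_j$. Such a tuple has colour $d$, and it lies below the tuples whose sequence of clusters is an initial segment of its own. If $\fw$ is the one-element state of colour $c$, we denote $\fw^+$ by $\fs_c$.

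\begin{definition}[successor]
Given $\fw$, add a new root of colour $\ell(\fw)$ strictly above all of $|\fw|$. Then, independently at each element, replace its colour $c$ by some $d$ with $c\mathrel Rd$. Let $\Nxt(\fw)$ be the finite set of states obtained in this way. The \emph{successors} of $\fw$ are the states $\fr^+$ with $\fr\in\Nxt(\fw)$.
\end{definition}

A \emph{basis} of a set $A$ of states is a set $S\subseteq A$ such that every member of $A$ is $\unlhd$-above a member of $S$. For tuples of states we use the componentwise order.

\begin{lemm}\label{kruskal}
Every set of states, or of tuples of states of a fixed length, has a finite basis.
\end{lemm}

\begin{proof}
Kruskal's theorem \cite{kruskal} implies that any infinite sequence of finite trees, labelled from a finite set, has a term with a label-preserving order embedding into a later term. Label each cluster of $\fw$ by its set of colours, and mark the top cluster with $\ell(\fw)$ as well. An embedding between two such trees lifts to a map as in the definition of $\unlhd$. Thus $\unlhd$ is a well-quasiorder, and hence so are its finite powers.
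\end{proof}

The next lemma says that a disjunctive label can be resolved using only the operations of a closure algebra.

\begin{lemm}[splitting]\label{split}
Let $P$ be the preorder of a state whose top cluster is $\{0\}$. Let $\vec a$ be a witness for $\vec b$, let $u\in P$, and suppose $b_u\leq e^1\vee e^2$. Then there are $\vec a^{\,1},\vec a^{\,2}$ such that $a_0\leq a^1_0\vee a^2_0$ and $\vec a^{\,j}$ is a witness for the family obtained from $\vec b$ by replacing $b_u$ with $e^j$.
\end{lemm}

\begin{proof}
Let $K_0\prec\dots\prec K_k=\{0\}$ be the clusters above $u$, with $u\in K_0$. Choose $u_i\in K_i$ with $u_0=u$. For $j=1,2$ and $i<k$ put
\[e^j_0=e^j,\qquad o^j_i=\nc\big(a_{u_i}\to\ps(a_{u_i}\wedge e^j_i)\big),\qquad e^j_{i+1}=\ps(a_{u_i}\wedge o^j_i).\]

We claim that $a_{u_i}\leq e^1_i\vee e^2_i$ for all $i\leq k$. This is clear for $i=0$. If it holds for some $i<k$, then $\nc\neg(a_{u_i}\wedge e^1_i)\leq o^2_i$, so
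\[\neg o^1_i=\ps\big(a_{u_i}\wedge\nc\neg(a_{u_i}\wedge e^1_i)\big)\leq e^2_{i+1}.\]
Also $a_{u_i}\wedge o^1_i\leq e^1_{i+1}$. Hence $a_{u_{i+1}}\leq\ps a_{u_i}\leq e^1_{i+1}\vee e^2_{i+1}$, which proves the claim.

Define
\[a^j_v=\begin{cases}
a_0\wedge e^j_k&\text{if }v=0,\\
a_u\wedge o^j_0\wedge e^j&\text{if }v=u\neq0,\\
a_v\wedge o^j_i&\text{if }v\in K_i\setminus\{u\}\text{ and }i<k,\\
a_v&\text{otherwise.}
\end{cases}\]
The claim gives $a_0\leq a^1_0\vee a^2_0$, and the labels are respected. It remains to check that $a^j_v\leq\ps a^j_{v'}$ whenever $v'\peq v$. If $v'$ is not above $u$, then $a^j_{v'}=a_{v'}$ and this is immediate.

For $i<k$ and $v,v'\in K_i$ we have
\begin{equation}\label{incluster}
a_v\wedge o^j_i\leq\ps a^j_{v'}.
\end{equation}
Indeed, $o^j_i$ is open and $a_v\leq\ps a_{v'}$; when $v'=u$ we also use the definition of $o^j_0$.

For $v\in K_i$ with $i\geq1$ we have $a^j_v\leq e^j_i$. This holds by definition if $i=k$, and otherwise $a^j_v\leq\ps(a_{u_i}\wedge o^j_i)\leq\ps e^j_i=e^j_i$. By (\ref{incluster}), $e^j_i\leq\ps a^j_{v'}$ for every $v'\in K_{i-1}$. The remaining cases follow from $\ps\ps a=\ps a$.
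\end{proof}

Now suppose that elements $b_c,b'_c$ $(c\in C)$ of a closure algebra satisfy
\begin{equation}\label{hyp}
b_c\leq\ps b_d\quad\text{whenever }d\peq c,\qquad\qquad b_c\leq\bigvee_{cRd}b'_d.
\end{equation}
An ultrafilter $x$ \emph{realizes} $\fw$, written $x\Vdash\fw$, if $a_{0_\fw}\in x$ for some witness $\vec a$ for $(b_{\ell_\fw(u)})_{u\in|\fw|}$. We define $x\Vdash'\fw$ in the same way, using the $b'_c$.

\begin{prop}\label{real}
\begin{enumerate}
\item If $x\Vdash\fw$ and $\fv\unlhd\fw$, then $x\Vdash\fv$. The same holds for $\Vdash'$.
\item If $x\Vdash\fw$, then $x\Vdash\fw^+$. In particular, $b_c\in x$ implies $x\Vdash\fs_c$.
\item If $x\Vdash\fw$, then $x\Vdash'\fr$ for some $\fr\in\Nxt(\fw)$.
\end{enumerate}
\end{prop}

\begin{proof}
For 1, compose the witness with the map $|\fv|\to|\fw|$. For 2, assign $b_d$ to each new element of colour $d$; by (\ref{hyp}) this extends the given witness to one for $\fw^+$.

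For 3, extend the witness to the new root by assigning it $a_{0_\fw}$. At an element of colour $c$, use (\ref{hyp}) and repeated applications of Lemma \ref{split} to replace the label $b_c$ by some $b'_d$ with $c\mathrel Rd$, keeping the root component in $x$. (The join in (\ref{hyp}) is not empty here, as otherwise the root component would be $0$.) Do this at each element in turn.
\end{proof}

\section{Definable palettes}\label{secpal}

In this section and the next two we fix a logic, with derivability $\vdash$, and a finite set of formulas $\Sigma$ closed under subformulas. A \emph{point} is a maximal consistent set, that is, an ultrafilter of the Lindenbaum algebra. Points carry the canonical preorder, for which $\ps\theta\in x$ if and only if $\theta\in y$ for some $y\peq x$. The \emph{type} of $x$ is $t(x)=x\cap\Sigma$. For a type $t$, let $\chi_t$ be the conjunction of the members of $t$ and the negations of the members of $\Sigma\setminus t$.

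\begin{definition}[$\Sigma$-palette]
A \emph{$\Sigma$-palette} is a finite set $C$ of consistent formulas such that, for every $c\in C$,
\begin{description}
\item[(P1)] $\vdash c\to\chi_t$ for some type $t$, denoted $t(c)$;
\item[(P2)] if $c\wedge\ps\chi_t$ is consistent, there is $d\in C$ with $t(d)=t$ and $\vdash c\to\ps d$;
\item[(P3)] $\vdash c\to\nx\bigvee C$.
\end{description}
We put $d\peq c$ if $\vdash c\to\ps d$, and $c\mathrel Rd$ if $c\wedge\nx d$ is consistent.
\end{definition}

The following is a definable form of the selection of maximal points in transitive models \cite{fine}.

\begin{lemm}\label{palette}
There is a $\Sigma$-palette $C$ with $\vdash\bigvee C$.
\end{lemm}

\begin{proof}
Identify each formula with the set of points containing it. Let $D(x)=\{t(y):y\peq x\}$; a condition $D(x)=D$ is defined by a Boolean combination of the formulas $\ps\chi_t$. We construct finite families $C_n$ of nonempty definable sets which satisfy (P1) and (P2) and have union $\{x:\#D(x)\leq n\}$. For large $n$ we then have $\vdash\bigvee C_n$, and (P3) follows.

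Let $C_0=\varnothing$. Given $C_{n-1}$, put $V(x)=\{d\in C_{n-1}:x\in\ps d\}$. For a set $D$ of $n$ types and $V\subseteq C_{n-1}$, consider the definable set
\[E=\{x: D(x)=D,\text{ and }V(y)=V\text{ for all }y\peq x\text{ with }D(y)=D\}.\]
Obtain $C_n$ by adding to $C_{n-1}$, for all such $D,V$ and all $t\in D$, those of the sets
\[e_t=E\cap\chi_t,\qquad c_t=\{x\in\ps E\cap\chi_t:D(x)=D\}\]
which are nonempty.

If $D(x)=D$, choose $y\peq x$ with $D(y)=D$ and $V(y)$ minimal under inclusion. Since $D(\cdot)$ and $V(\cdot)$ are monotone, $y$ belongs to the set $E$ determined by $D$ and $V(y)$. So $x$ lies in some $c_t$, and $C_n$ has the required union.

The new sets are contained in $\ps E$, and $D(\cdot)$ has the value $D$ on them. Hence for (P2) it suffices, given a nonempty $E$ and $t\in D$, to find $d\in C_n$ of type $t$ with $E\subseteq\ps d$. If some $d\in V$ has type $t$, it will do. Otherwise we claim that $E\subseteq\ps e_t$. Let $x\in E$ and take $y\peq x$ of type $t$. If $D(y)\neq D$, then $\#D(y)<n$, so $y$ lies in some $d\in C_{n-1}$. This $d$ has type $t$ and belongs to $V(x)=V$, contrary to assumption. Thus $D(y)=D$, and so $y\in e_t$.
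\end{proof}

Fix a $\Sigma$-palette $C$. Condition (\ref{hyp}) holds in the Lindenbaum algebra with $b_c=c$ and $b'_c=\nx c$, and we use $\Vdash$ and $\Vdash'$ in this sense. The \emph{type} of an element of a state is that of its colour, and $t(\fw)$ is the type of the root.

\begin{lemm}\label{sub}
\begin{enumerate}
\item If $x\Vdash\fw$, then $\ell(\fw)\in x$, and each substate of $\fw$ is realized by some $y\peq x$.
\item If $\fw$ is saturated, $\ps\Gamma\in t(\fw)$ and $\gamma\in\Gamma$, then some substate of $\fw$ has both $\gamma$ and $\ps\Gamma$ in its type.
\end{enumerate}
\end{lemm}

\begin{proof}
For 1, a witness satisfies $a_{0_\fw}\leq\ell(\fw)\wedge\ps a_u$, and it restricts to a witness for $\fw\res u$. For 2, we have $\vdash\ell(\fw)\to\ps(\gamma\wedge\ps\Gamma)$, by $\mathsf{S4}$ or $\mathsf{Fix}_\ps$. Now apply (P2) and saturation.
\end{proof}

\section{Quasimodels and limit models}\label{secquasi}

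A pair of types $(t,t')$ is \emph{sensible} if, for all $\nx\psi\in\Sigma$ and $\hf\theta\in\Sigma$,
\[\nx\psi\in t\iff\psi\in t',\qquad\qquad\hf\theta\in t\iff\theta\in t\text{ and }\hf\theta\in t'.\]
If $c\mathrel Rd$, then $(t(c),t(d))$ is sensible, as one sees in a point containing $c\wedge\nx d$.

Write $\fw\mapsto\fw'$ if there is a relation $g\subseteq|\fw|\times|\fw'|$ which relates the roots, relates only elements whose types form a sensible pair, and is such that $v\peq u\mathrel gu'$ implies $v\mathrel gv'$ for some $v'\peq u'$. Write $\fv\sqsubseteq\fw$ if there is a monotone, type-preserving map $|\fv|\to|\fw|$, not necessarily preserving roots. This is a preorder which contains the substate relation.

\begin{lemm}\label{cont}
\begin{enumerate}
\item If $\fw'$ is a successor of $\fw$, then $\fw\mapsto\fw'$.
\item If $\fv\sqsubseteq\fw\mapsto\fw'$, then $\fv\mapsto\fv'$ for some substate $\fv'$ of $\fw'$.
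\end{enumerate}
\end{lemm}

\begin{proof}
For 1, use the identity on $|\fw|$ together with the pair of roots. For 2, let $h$ and $g$ be the given map and relation, and choose $u'$ with $h(0_\fv)\mathrel gu'$. The pairs $(v,v')$ with $h(v)\mathrel gv'$ and $v'\peq u'$ show that $\fv\mapsto\fw'\res u'$.
\end{proof}

For a set $Q$ of states, let $\rho_Q(\fw)$ be the set of states that can be reached from $\fw$ by one or more successor steps, each ending in $Q$.

\begin{definition}[quasimodel]
A \emph{quasimodel} is a set $Q$ of saturated states such that, for every $\fw\in Q$,
\begin{description}
\item[(Q1)] all substates of $\fw$ belong to $Q$;
\item[(Q2)] if $\ps\Gamma\in\Sigma$ and some cluster of $\fw$ contains, for each $\gamma\in\Gamma$, an element with $\gamma$ in its type, then $\ps\Gamma\in t(\fw)$;
\item[(Q3)] $\rho_Q(\fw)\neq\varnothing$, and if $\hf\psi\in\Sigma\setminus t(\fw)$, then $\psi\notin t(\fv)$ for some $\fv\in\rho_Q(\fw)\cup\{\fw\}$.
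\end{description}
\end{definition}

A \emph{path} is a sequence $\fw_0\mapsto\fw_1\mapsto\cdots$ in $Q$. An infinite path is \emph{realizing} if, whenever $\hf\psi\in\Sigma\setminus t(\fw_n)$, there is $k\geq n$ with $\psi\notin t(\fw_k)$. A set $X$ of realizing paths is \emph{ample} if it is closed under deleting the first term and every finite path is an initial segment of a member of $X$.

The set of all realizing paths is ample. Indeed, along a path, a formula $\hf\psi$ that is absent remains absent until $\psi$ fails. So a finite path can be extended to a realizing one by applying (Q3) to the formulas $\hf\psi\in\Sigma$ in rotation, taking at least one step each time.

An ample set $X$ becomes a model as follows. The sets
\[B_n(\vec\fw)=\{\vec\fv\in X:\fv_i\sqsubseteq\fw_i\text{ for all }i\leq n\}\]
form a basis for a topology, since $\sqsubseteq$ is a preorder. The map $f$ deletes the first term; it is continuous because it sends $B_{n+1}(\vec\fw)$ into $B_n(f(\vec\fw))$. Finally, $\val p=\{\vec\fw:p\in t(\fw_0)\}$.

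\begin{prop}\label{truth}
Suppose that $\forall$ does not occur in $\Sigma$. If $X$ is ample, $\vec\fw\in X$ and $\psi\in\Sigma$, then $\vec\fw\in\val\psi$ if and only if $\psi\in t(\fw_0)$.
\end{prop}

\begin{proof}
We use induction on $\psi$. The Boolean cases are clear, and the temporal ones hold because consecutive types are sensible and paths are realizing.

For $\ps\Gamma$, let $E=\{\vec\fv\in X:\ps\Gamma\in t(\fv_0)\}$. Take $\vec\fv\in E$, $\gamma\in\Gamma$ and $n\geq0$. By Lemma \ref{sub}, $\fv_0$ has a substate $\fu_0$ whose type contains $\gamma$ and $\ps\Gamma$. Lemma \ref{cont} and (Q1) extend it to a path $\fu_0,\dots,\fu_n$ with $\fu_i\sqsubseteq\fv_i$. Any extension of this path in $X$ lies in $B_n(\vec\fv)\cap E\cap\val\gamma$. So the sets $\val\gamma$ are tangled in $E$, and $E\subseteq\val{\ps\Gamma}$.

Conversely, let $\vec\fw\in\val{\ps\Gamma}$. Every neighbourhood of a member of $\val{\ps\Gamma}$ meets each set $\val\gamma\cap\val{\ps\Gamma}$. Applying this repeatedly to neighbourhoods of the form $B_0(\cdot)$ gives states $\fw_0\sqsupseteq\fv^1\sqsupseteq\fv^2\sqsupseteq\cdots$ such that each $\gamma\in\Gamma$ belongs to infinitely many $t(\fv^i)$. Under the composite maps, the roots of the $\fv^i$ are sent to a weakly descending sequence in $|\fw_0|$. This sequence eventually stays in one cluster, so $\ps\Gamma\in t(\fw_0)$ by (Q2).
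\end{proof}

\section{Canonical quasimodels}\label{seccan}

Call a state \emph{consistent} if some point realizes it. Let $Q$ be the set of consistent saturated states, and write $\rho$ for $\rho_Q$. By Proposition \ref{real}, $\fs_c\in Q$ for every colour $c$. The next proposition is where the new rule is used.

\begin{prop}\label{key}
Suppose that the logic is closed under $\SInd$. Let $\fw\in Q$, and let $\varphi$ belong to every point that realizes a member of $\rho(\fw)$. Then $\nx\hf\varphi$ belongs to every point that realizes $\fw$.
\end{prop}

\begin{proof}
Let $S$ be a finite basis of
\[A=\bigcup\{\Nxt(\fv):\fv\in\rho(\fw)\cup\{\fw\}\}.\]
Let $P$ be the disjoint union of the states in $S$, let $U$ be the set of their roots, and let $\psi_u$ be the colour of $u\in P$. We first observe:
\begin{quote}
$(\dagger)$\quad If $y$ realizes a member of $\rho(\fw)\cup\{\fw\}$, then $\xi_U\in y$ for some witness $\vec\xi$ for $\nx\vec\psi$.
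\end{quote}
Indeed, by Proposition \ref{real}.3 and \ref{real}.1 we have $y\Vdash'\fr$ for some $\fr\in S$. The corresponding witness extends to $P$ by assigning $\bot$ to the other components.

Take fresh variables $\vec q$, and let $\alpha=q_U\wedge\Sim_P(\vec q,\vec\psi)$. Suppose that $\alpha\in y$. By Lemma \ref{wit}.2, $y\Vdash\fr$ for some $\fr\in S$, and hence $y\Vdash\fr^+$. So $\fr^+$ is a consistent successor of a member of $\rho(\fw)\cup\{\fw\}$, that is, $\fr^+\in\rho(\fw)$. It follows that $\varphi\in y$ and that $(\dagger)$ applies to $y$.

Thus $\vdash\alpha\to\varphi$. Moreover, $\alpha$ is inconsistent with the set of all formulas $\neg\xi_U$, where $\vec\xi$ is a witness for $\nx\vec\psi$. Finitely many of these suffice for the inconsistency, and by Lemma \ref{wit}.1 we may take their join. This gives a single witness $\vec\xi$ with $\vdash\alpha\to\xi_U$. Since also $\vdash\Sim_P(\vec\xi,\nx\vec\psi)$, we have derived the premise of $\SInd$. Therefore
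\[\vdash q_U\wedge\Sim_P(\vec q,\nx\vec\psi)\to\nx\hf\varphi.\]

If $x\Vdash\fw$, substitute for $\vec q$ the witness that $(\dagger)$ provides for $x$. The antecedent then belongs to $x$, while the consequent is unchanged.
\end{proof}

\begin{cor}\label{canon}
If the logic is closed under $\SInd$, then $Q$ is a quasimodel.
\end{cor}

\begin{proof}
Let $\fw\in Q$, and let $x$ realize $\fw$ with witness $\vec a$. Condition (Q1) follows from Lemma \ref{sub}.1.

For (Q2), let $K$ be the given cluster. Then $a_K\leq\ps(a_K\wedge\gamma)$ for every $\gamma\in\Gamma$, so $a_K\leq\ps\Gamma$, trivially for singletons and by $\mathsf{Ind}_\ps$ in general. Hence $a_{0_\fw}\leq\ps a_K\leq\ps\Gamma$, and $\ps\Gamma\in t(\fw)$.

For (Q3), if $\rho(\fw)$ were empty, Proposition \ref{key} would give $\nx\hf\bot\in x$, which is impossible. If $\hf\psi\in\Sigma$ and $\psi\in t(\fv)$ for all $\fv\in\rho(\fw)\cup\{\fw\}$, it gives $\psi\wedge\nx\hf\psi\in x$, so $\hf\psi\in t(\fw)$.
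\end{proof}

\section{Completeness}\label{seccomp}

We can now prove the main result.

\begin{theorem}[Completeness]\label{main}
A formula of $\mathsf L$ is valid if and only if it is derivable in $\KM+\SInd$.
\end{theorem}

\begin{proof}
Soundness follows from Proposition \ref{sound}. Let $\varphi$ be consistent, let $\Sigma$ be its set of subformulas, and take $C$ from Lemma \ref{palette}. Since $\vdash\bigvee C$, some colour $c$ has $\varphi\in t(c)$. The state $\fs_c$ belongs to the quasimodel of Corollary \ref{canon}. By Proposition \ref{truth}, a realizing path that begins with $\fs_c$ satisfies $\varphi$.
\end{proof}

\section{Eliminating the rule}\label{secelim}

We now replace $\SInd$ by axioms. The idea, familiar from \cite{hodkinson}, is to approximate an undefinable property by a sequence of modal formulas.

Let $C$ be any palette, and take a variable $p_c$ for each colour. Put
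\[H_0=\nc\bigwedge_{c\in C}\Big(p_c\to\bigwedge_{d\peq c}\ps p_d\wedge\nx\bigvee_{cRd}p_d\Big),\qquad H_{n+1}=\nc\hf H_n.\]
For a finite set of states $S$, let $\partial_\fw S$ be the finite set of those successors of members of $S\cup\{\fw\}$ which are not $\unlhd$-above any member of $S$.

\begin{definition}[unfolding axioms]
For saturated $\fw$ define $\pi^0_\fw=p_{\ell(\fw)}$ and
\[\pi^{n+1}_\fw=\pi^n_\fw\wedge\bigwedge_{u\in|\fw|}\ps\pi^n_{\fw\res u}\wedge\bigwedge_S\nx\Big(\hf\bigvee_{\fv\in S}p_{\ell(\fv)}\ \vee\ \ev\bigvee_{\fv\in\partial_\fw S}\pi^n_\fv\Big),\]
where $S$ ranges over the finitely many sets of saturated states with at most $n$ elements each. The family $\Unf$ consists of the formulas
\[H_n\wedge p_c\to\pi^n_{\fs_c}\]
for all palettes $C$, all $c\in C$ and all $n\geq0$.
\end{definition}

The last conjunct says that an orbit either stays in $S$ or leaves it through $\partial_\fw S$. Note that the axioms are given by a direct recursion, with no side condition on validity or derivability.

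\begin{theorem}\label{orthodox}
A formula of $\mathsf L$ is valid if and only if it is derivable from $\KM$ and $\Unf$ by the standard rules.
\end{theorem}

\begin{proof}
\emph{Soundness.} Fix a model and a palette. The sets $O_n=\val{H_n}$ are open, and $f^k(O_{n+1})\subseteq O_n$ for all $k\geq0$. For a state $\fw$, let $T_\fw$ be the root component of the greatest witness for $(\val{p_{\ell_\fw(u)}})_u$. Then $T_\fw\subseteq\val{p_{\ell(\fw)}}\cap\overline{T_{\fw\res u}}$, and $T_\fw\subseteq T_\fv$ if $\fv\unlhd\fw$.

Condition (\ref{hyp}) holds for $b_c=O_0\cap\val{p_c}$ and $b'_c=f^{-1}\val{p_c}$. Apply Proposition \ref{real} to principal ultrafilters, noting that a witness may be intersected with the open set $O_0$. Together with Lemma \ref{wit}.3 this gives
\[T_\fw\cap O_0\subseteq T_{\fw^+},\qquad f(T_\fw\cap O_0)\subseteq\bigcup\{T_\fr:\fr\in\Nxt(\fw)\}.\]
In particular, $\val{p_c}\cap O_0\subseteq T_{\fs_c}$. So it suffices to prove, by induction on $n$, that $T_\fw\cap O_n\subseteq\val{\pi^n_\fw}$ for all saturated $\fw$. The case $n=0$ is clear.

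Let $x\in T_\fw\cap O_{n+1}$. Since $O_n$ is an open set containing $x$, the induction hypothesis gives the first two conjuncts of $\pi^{n+1}_\fw$. The whole orbit of $x$ lies in $O_n\subseteq O_0$. Hence, whenever $f^k(x)\in T_\fv$, we have $f^{k+1}(x)\in T_{\fv'}$ for some successor $\fv'$ of $\fv$. Now fix $S$. If $f^k(x)\in T_\fv$ for some $k\geq1$ and $\fv\in\partial_\fw S$, then the second disjunct holds at $f(x)$ by the induction hypothesis. Otherwise, induction on $k$ shows that each $f^k(x)$ with $k\geq1$ lies in some $T_\fv$ with $\fv\in S$, and the first disjunct holds at $f(x)$.

\emph{Completeness.} Work in $\KM+\Unf$, take $C$ from Lemma \ref{palette}, and substitute $c$ for $p_c$ throughout. Each $H_n$ becomes derivable, so $\vdash c\to\pi^n_{\fs_c}$ for all $n$. Let $Q$ be the set of saturated states $\fw$ such that every $\pi^n_\fw$ is consistent. It contains each $\fs_c$. As in Theorem \ref{main}, it remains to show that $Q$ is a quasimodel.

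Let $\fw\in Q$. Condition (Q1) holds because $\vdash\pi^{n+1}_\fw\to\ps\pi^n_{\fw\res u}$. Condition (Q2) holds because $\pi^1_\fw$ is consistent and implies $\ell(\fw)\wedge\ps\ell_\fw(u)$ for every $u$.

For (Q3), let $S$ be a finite basis of $\rho_Q(\fw)$. No $\fv\in\partial_\fw S$ belongs to $Q$, for it would then belong to $\rho_Q(\fw)$ and lie above a member of $S$. The formulas $\pi^n_\fv$ get stronger with $n$. So we can choose $n$ such that $\vdash\neg\pi^n_\fv$ for all $\fv\in\partial_\fw S$ and each state in $S$ has at most $n$ elements. Then the consistent formula $\pi^{n+1}_\fw$ implies
\[\ell(\fw)\wedge\nx\hf\bigvee_{\fv\in S}\ell(\fv).\]
Hence $S\neq\varnothing$. Moreover, if $\hf\psi\in\Sigma$ and $\psi\in t(\fv)$ for all $\fv\in S\cup\{\fw\}$, then $\hf\psi\in t(\fw)$.
\end{proof}

\section{The number of variables}\label{secvar}

A rule $\theta_1,\dots,\theta_j/\theta$ in $\mathsf L$, with $j\geq0$, is \emph{safe} if $\theta$ is true everywhere in each finite model in which all the $\theta_i$ are true everywhere. Valid axioms, modus ponens and necessitation are safe. Derivations use arbitrary substitution instances of the rules, so the substitution rule is admissible.

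\begin{theorem}\label{variables}
If $m\geq1$ and $k>2^m$, the valid formula $\mathsf{Pers}_k$ of Example \ref{pers} cannot be derived by safe rules with at most $m$ variables each. In particular, $\mathcal{DTL}$ has no axiomatization by the standard rules and a set of axioms in finitely many variables.
\end{theorem}

The structure below follows the design of \cite{nonfin}, which uses an eroding tower, a return loop and one discontinuous cluster. The difference is that our variables are not permuted by $f$, so that a few formulas cannot tell all of them apart.

\begin{proof}
Suppose there is a derivation. Let $d$ bound the modal depth of its formulas, and put $N=d+1$. Let $J$ be the set of pairs $(j,i)$ of distinct numbers from $1,\dots,k$, and let $\nu$ permute $J$ in a single cycle.

\emph{A finite model.} Let $Y$ be the disjoint union of preorders $Y_{a,h}$, for $a\in J$ and $-N\leq h\leq N$. The preorder $Y_{a,h}$ has a least element, called \emph{blank}, and elements $(n,j,i)$ for $1\leq n\leq h$ and $(j,i)\in J$. We call $n$ the \emph{level} and $i$ the \emph{index}. Put $(n,j,i)\peq(n',j',i')$ if $n<n'$ or $(n,j)=(n',j')$. The variable $p_i$ holds exactly at the elements of index $i$, and other variables are false.

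For $h>-N$, the map $f$ sends $Y_{a,h}$ to $Y_{a,h-1}$. It takes $(n,j,i)$ to $(n-1,j,i)$ if $n>1$, and everything else to the blank. It sends the only element of $Y_{a,-N}$ to $(N,\nu(a))\in Y_{\nu(a),N}$. This map is monotone. Every orbit enters the cycle $Z$ which consists of the elements $(h,a)\in Y_{a,h}$ for $h\geq1$ and the blanks of $Y_{a,h}$ for $h\leq0$.

For $e\leq d$, write $y\approx_ey'$ if one of the following holds:
\begin{itemize}
\item $y=y'$, or $y$ and $y'$ are copies of the same triple;
\item they have the same index and both have level greater than $e$;
\item both are blanks of components with $h\geq e-N$.
\end{itemize}
Every element is $\approx_e$-related to one in $Z$. Suppose that $e<d$ and $y\approx_{e+1}y'$. Then $y\approx_ey'$ and $f(y)\approx_ef(y')$. Also, every element below $y$ is $\approx_e$-related to one below $y'$. This last property holds for any $y,y'$ of level greater than $e+1$, whatever their indices: below $y'$ there is a blank and a copy of every triple of level at most $e+1$, and all indices occur at level $e+1$.

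By induction on $e\leq d$, formulas of depth at most $e$ are invariant under $\approx_e$. In the case of $\hf\eta$, note that if $\eta$ fails somewhere then it fails somewhere on $Z$, so that $\hf\eta$ has a constant truth value on $Y$.

For $\eta$ of depth at most $d$, let $\eta(i)$ be its common truth value at the elements of level $N$ and index $i$. For formulas of depth at most $d$ we have shown that
\begin{equation}\label{limit}
(\nx\eta)(i)=\eta(i),\qquad\text{and}\qquad(\ps\eta)(i),\ (\hf\eta)(i)\ \text{do not depend on }i.
\end{equation}

\emph{A discontinuous extension.} Form $Y^\ast$ by adding a separate cluster $\{z_1,\dots,z_k\}$. Let $z_i$ satisfy only $p_i$, and let $f(z_i)$ be any element of level $N$ and index $i$. We evaluate formulas by the usual clauses, although $f$ is no longer continuous. Truth values on $Y$ do not change. The formula $\mathsf{Stay}$ holds everywhere, since an element of level $1$ does not have all indices below it. The orbit of $z_1$ reaches a blank, so $\mathsf{Pers}_k$ fails at $z_1$.

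To reach a contradiction, we show that each step of the derivation preserves truth everywhere in $Y^\ast$. Let the step be an instance of a safe rule, with $\sigma_1,\dots,\sigma_{m'}$ substituted for its variables $r_1,\dots,r_{m'}$, where $m'\leq m$. Write $\eta^\sigma$ for the result of this substitution in a subformula $\eta$ of the rule. As $k>2^m$, there are $i\neq i'$ with $\sigma_s(i)=\sigma_s(i')$ for all $s$. By (\ref{limit}) and induction, $\eta^\sigma(i)=\eta^\sigma(i')$ for all such $\eta$.

Obtain $Y'$ from $Y^\ast$ as follows. In a fixed component $Y_{a,N}$, send $z_l$ to $(N,i',l)$ for $l\neq i'$, and send $z_{i'}$ to $(N,i',i)$. Interpret $r_s$ as $\val{\sigma_s}_{Y^\ast}$. The new images lie in one cluster, so $Y'$ is a finite model with a continuous map.

By induction, $\val\eta_{Y'}=\val{\eta^\sigma}_{Y^\ast}$. Only the temporal cases at $z_l$ need comment. The two images of $z_l$ agree on $\eta^\sigma$ by the preceding paragraphs, which settles the case of $\nx\eta$. They agree on $\hf\eta^\sigma$ because it is constant on $Y$, which settles the case of $\hf\eta$. Since the rule is safe, it preserves truth everywhere in $Y'$, and therefore the step does so in $Y^\ast$.
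\end{proof}

\section{Alexandrov spaces}\label{secalex}

In an Alexandrov space closure commutes with arbitrary unions. This allows induction along the orbit of an element other than the one where formulas are evaluated.

A \emph{context} is a formula $\beta(\vec q,z)$ generated by
\[\beta::=z\mid\theta\wedge\beta\mid\beta\vee\beta\mid\ps\beta,\]
where $\theta$ is built from $\vec q$ using $\wedge,\vee,\ps$. The rule $\AInd$ is
\[\frac{\beta(\vec q,z)\wedge\Sim_P(\vec q,\vec\psi)\ \to\ \beta(\vec\xi,z\wedge\varphi)\wedge\Sim_P(\vec\xi,\nx\vec\psi)}{\beta(\vec q,z)\wedge\Sim_P(\vec q,\nx\vec\psi)\ \to\ \beta(\vec q,z\wedge\nx\hf\varphi)},\]
where $\beta$ is a context and $\vec q,z$ are distinct variables not occurring in $\varphi$ or $\vec\psi$. For $\beta=q_U\wedge z$ it amounts to $\SInd$.

\begin{prop}\label{alexsound}
$\AInd$ preserves validity on every Alexandrov dts.
\end{prop}

\begin{proof}
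As an operation on sets, $\beta$ is monotone. By induction on $\beta$, for open $O$,
\begin{gather*}
\beta(\vec A,B)=\bigcup_{y\in B}\beta(\vec A,\{y\}),\qquad O\cap\beta(\vec A,B)\subseteq\beta(O\cap\vec A,B),\\
f(\beta(\vec A,B))\subseteq\beta(f(\vec A),f(B)).
\end{gather*}
Fix a model, let $\vec T$ be the greatest witness for $\val{\vec\psi}$, and let $I=\{(x,y):x\in\beta(\vec T,\{y\})\}$. These properties and Lemma \ref{wit} give
\begin{equation}\label{pushtwo}
x\in\beta(\vec A,\{y\})\cap\Sim_P(\vec A,f^{-1}\val{\vec\psi})\quad\Longrightarrow\quad(f(x),f(y))\in I.
\end{equation}
Given $(x,y)\in I$, apply the premise with $\vec q$ read as $\vec T$ and $z$ as $\{y\}$. We get $y\in\val\varphi$ and, by (\ref{pushtwo}), $(f(x),f(y))\in I$. Thus $y\in\val{\hf\varphi}$ whenever $(x,y)\in I$.

Now let $x$ satisfy the antecedent of the conclusion. Choose $y\in\val z$ with $x\in\beta(\val{\vec q},\{y\})$. By (\ref{pushtwo}), $y\in\val{\nx\hf\varphi}$, so $x$ satisfies the consequent.
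\end{proof}

Work now in $\KM+\AInd$, with $C$ as in Lemma \ref{palette}. Let $M$ be a finite tree with its root at the top. A \emph{configuration} is a family of states $\vec\fw=(\fw_m)_{m\in M}$. A monotone family of points $\vec x=(x_m)_{m\in M}$ \emph{realizes} it if $x_m\Vdash\fw_m$ for all $m$. Let $\rho(\vec\fw)$ be the set of configurations reachable from $\vec\fw$ in one or more steps, where each step replaces every component by a successor and ends in a realized configuration.

\begin{lemm}\label{keyalex}
Let $\vec x$ realize $\vec\fw$, let $e\in M$, and suppose that $\varphi\in y_e$ whenever $\vec y$ realizes a member of $\rho(\vec\fw)$. Then $\nx\hf\varphi\in x_e$.
\end{lemm}

\begin{proof}
Let $S$ be a finite basis of the nonempty set
\[\bigcup\Big\{\prod_{m\in M}\Nxt(\fv_m):\vec\fv\in\rho(\vec\fw)\cup\{\vec\fw\}\Big\}.\]
Let $P$ be the disjoint union of the states $\fr_m$, for $\vec\fr\in S$ and $m\in M$. Let $u(\vec\fr,m)$ be the root of $\fr_m$ in $P$, and let $\vec\psi$ list the colours. Take fresh variables $\vec q,z$. Define $\beta_{\vec\fr,m}$ as the conjunction of $q_{u(\vec\fr,m)}$, of $\ps\beta_{\vec\fr,m'}$ for all children $m'$ of $m$, and of $z$ if $m=e$. Let $\beta$ be the disjunction, over $\vec\fr\in S$, of these formulas at the root of $M$. Up to the order of conjuncts, $\beta$ is a context.

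A point contains $\beta(\vec\xi,\zeta)$ if and only if it is the top of a monotone family $\vec y$ such that $\zeta\in y_e$ and, for some $\vec\fr\in S$, $\xi_{u(\vec\fr,m)}\in y_m$ for all $m$. Applying Proposition \ref{real} to each component, we obtain:
\begin{quote}
$(\ddagger)$\quad If $\vec y$ realizes a member of $\rho(\vec\fw)\cup\{\vec\fw\}$ and $\zeta\in y_e$, then the top of $\vec y$ contains $\beta(\vec\xi,\zeta)$ for some witness $\vec\xi$ for $\nx\vec\psi$.
\end{quote}

Suppose that a point contains $\beta(\vec q,z)\wedge\Sim_P(\vec q,\vec\psi)$, and take $\vec y$ and $\vec\fr$ as above. Every $y_m$ contains $\Sim_P(\vec q,\vec\psi)$, since this formula is boxed. So $\vec y$ realizes $\vec\fr$, and hence also $(\fr_m^+)_m$, which therefore belongs to $\rho(\vec\fw)$. Thus $z\wedge\varphi\in y_e$, and $(\ddagger)$ applies with $\zeta=z\wedge\varphi$. As $\beta$ is monotone, taking the join of finitely many witnesses, as in Proposition \ref{key}, gives the premise of $\AInd$.

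In its conclusion, substitute $\zeta=\neg\nx\hf\varphi$ for $z$ and any witness $\vec\xi$ for $\nx\vec\psi$ for $\vec q$. Since $\beta(\vec\xi,\bot)$ is refutable, we get $\vdash\neg\beta(\vec\xi,\zeta)$. By $(\ddagger)$, $\zeta\notin x_e$.
\end{proof}

\begin{theorem}\label{alex}
A formula of $\mathsf L$ is valid on every Alexandrov dts if and only if it is derivable in $\KM+\AInd$.
\end{theorem}

\begin{proof}
Soundness follows from Proposition \ref{alexsound}. Let $\varphi$ be consistent, let $\Sigma$ be its set of subformulas, and choose a colour $c$ with $\varphi\in t(c)$. We build a model in stages.

A stage consists of a finite tree $M$, a time $N$ and, for each $m\in M$, a birth time $b(m)\leq N$ and consistent saturated states $\fw_m^{b(m)}\mapsto\dots\mapsto\fw^N_m$. We require that
\begin{enumerate}
\item the configuration $(\fw^N_m)_m$ is realized;
\item if $m'$ is a child of $m$, then $b(m')\geq b(m)$, and for $b(m')\leq n\leq N$ there are points $y\peq x$ with $y\Vdash\fw^n_{m'}$ and $x\Vdash\fw^n_m$.
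\end{enumerate}
The first stage has one node, $N=0$, and the state $\fs_c$. We extend stages in two ways.

\emph{Advancing.} Append a finite sequence of steps leading to a member of $\rho((\fw_m^N)_m)$. By Lemma \ref{keyalex}, applied to $\bot$, this is always possible. Moreover, suppose that $\hf\psi\in\Sigma\setminus t(\fw^N_m)$ and $\psi\in t(\fw_m^N)$. By the same lemma, applied to $\psi$, we can advance to a time at which the type of the state at $m$ omits $\psi$.

\emph{Branching.} Suppose that $\ps\psi\in t(\fw^n_m)$. Lemmas \ref{sub}.2 and \ref{cont}.2 give $\fv^n\mapsto\dots\mapsto\fv^N$, where $\psi\in t(\fv^n)$ and each $\fv^i$ is a substate of $\fw^i_m$. Add a new child of $m$, born at time $n$, with these states. Both requirements are preserved, by Lemma \ref{sub}.1.

There are countably many tasks. Schedule them so that $N$ tends to infinity, branching is applied to every eligible triple $(m,n,\ps\psi)$, and every pair $(m,\hf\psi)$ is attended to infinitely often. In the limit we have a tree with a realizing path at each node.

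The model consists of the pairs $(m,n)$ with $n\geq b(m)$. Put $(m',n')\peq(m,n)$ if $n'=n$ and $m'$ is $m$ or a descendant of $m$. Let $f(m,n)=(m,n+1)$, which is monotone, and let $p$ hold at $(m,n)$ if $p\in t(\fw^n_m)$.

By induction, $\psi\in\Sigma$ holds at $(m,n)$ if and only if $\psi\in t(\fw^n_m)$. The temporal cases are as in Proposition \ref{truth}. If $\ps\psi\in t(\fw^n_m)$, branching supplies an element below $(m,n)$ where $\psi$ holds. Conversely, suppose that $\psi\in t(\fw^n_{m'})$ with $(m',n)\peq(m,n)$. Then $\ps\psi\in t(\fw^n_{m'})$, and requirement 2 carries $\ps\psi$ up the tree to $m$. Thus $\varphi$ holds at the root at time $0$.
\end{proof}

\section{Minimal systems}\label{secmin}

A dts is \emph{minimal} if every orbit is dense; equivalently, if it has no closed invariant subset other than $\varnothing$ and the whole space. Let $\mathsf{Ax}_\forall$ consist of the axioms and necessitation rule of $\mathsf{S5}$ for $\forall$, together with $\forall p\to\nc p\wedge\nx p\wedge\hf p$. Let $\mathsf{Min}$ be the axiom $\exists\nc p\to\forall\ev p$.

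We first show that $\SInd$ is redundant in the presence of tangles. For this we use the following result of \cite{dyntangle} (see \cite[Proposition 5.2]{axiom}): \emph{every valid formula of $\mathsf L^\ast$ in which $\hf$ does not occur is derivable in $\mathsf{DTL}^\ast$.}

\begin{lemm}\label{admissible}
Every logic in $\mathsf L^\ast$ or $\mathsf L^\ast_\forall$ is closed under $\SInd$.
\end{lemm}

\begin{proof}
Following the idea of \cite{simulability}, define by recursion on $\prec$ in $P$
\[\kappa_u=\bigwedge_{v\prec u}\ps\tau_v,\qquad\varepsilon_u=\ps\{p_v\wedge\kappa_u:v\sim u\},\qquad\tau_u=p_u\wedge\varepsilon_u.\]
The formulas $\kappa_u$ and $\varepsilon_u$ depend only on the cluster of $u$, and $\val{\kappa_u}$ is closed. So $\val{\varepsilon_u}\subseteq\val{\kappa_u}\cap\overline{\val{\tau_v}}$ for $v\sim u$, and $\val{\vec\tau}$ is a witness for $\val{\vec p}$.

It is the greatest one. Indeed, let $\vec A$ be a witness with $A_v\subseteq\val{\tau_v}$ for all $v\prec u$. Then $A_v\subseteq\val{p_v\wedge\kappa_u}$ for all $v\sim u$, so the latter sets are tangled in $\bigcup_{v\sim u}A_v$. Hence $A_u\subseteq\val{\tau_u}$.

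By this and (\ref{push}), the formulas
\[\Sim_P(\vec\tau,\vec p)\qquad\text{and}\qquad q_U\wedge\Sim_P(\vec q,\nx\vec p)\to\nx\tau_U\]
are valid, and hence derivable. Replace $\vec p$ by $\vec\psi$ in them and in $\vec\tau$. If the premise of $\SInd$ is derivable, substituting $\vec\tau$ for $\vec q$ in it gives $\vdash\tau_U\to\varphi\wedge\nx\tau_U$. So $\vdash\tau_U\to\hf\varphi$, and the second displayed formula yields the conclusion.
\end{proof}

\begin{theorem}\label{minimal}
The calculi $\KM+\SInd+\mathsf{Ax}_\forall$, for $\mathsf L_\forall$, and $\mathsf{DTL}^\ast+\mathsf{Ax}_\forall$, for $\mathsf L^\ast_\forall$, are sound and complete for the class of all dynamic topological systems. With $\mathsf{Min}$ added, they are sound and complete for the class of minimal systems.
\end{theorem}

\begin{proof}
Soundness is clear from Proposition \ref{sound} and the soundness of $\mathsf{DTL}^\ast$ \cite{axiom}. All four logics are closed under $\SInd$, by definition or by Lemma \ref{admissible}.

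Let $\varphi$ belong to a point $x_\ast$, and let $\Sigma$ be its set of subformulas. For a set of types $D$, put $\delta_D=\nc\bigvee_{t\in D}\chi_t$. Consider the formulas $\forall\psi\in\Sigma$, the formulas $\exists\delta_D$, and their negations, and let $\mu$ be the conjunction of those that belong to $x_\ast$. By $\mathsf{S5}$ we have $\vdash\mu\to\forall\mu$, and so $\vdash\mu\to\nc\mu\wedge\nx\mu$.

Take the palette of Lemma \ref{palette}, replace each colour $c$ by $c\wedge\mu$, and discard the inconsistent results. This gives a $\Sigma$-palette $C$ with $\vdash\mu\leftrightarrow\bigvee C$. Let $Q$ be its quasimodel from Corollary \ref{canon}.

The induction in Proposition \ref{truth} now extends to $\forall\psi\in\Sigma$. If $\forall\psi\in x_\ast$, then the type of every colour contains $\forall\psi$ and $\psi$. Otherwise no such type contains $\forall\psi$, and $\mu\wedge\neg\psi$ is consistent. Then $\psi\notin t(c)$ for some colour $c$, and $\psi$ fails at a path beginning with $\fs_c$. Since $\varphi\wedge\mu$ is consistent, $\varphi$ is satisfied in every ample set. This proves the first statement.

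Now assume $\mathsf{Min}$. We claim that for all $\fv,\fw\in Q$ there is $\fv'\in\rho(\fv)$ with $\fv'\sqsubseteq\fw$. Let $c$ be the colour of an element in a minimal cluster $K$ of $\fw$, and let $D$ be the set of types $t$ such that $c\wedge\ps\chi_t$ is consistent. By (P2) and saturation, $K$ contains an element of every type in $D$.

We have $\vdash c\to\mu\wedge\delta_D$, and $\mu$ decides $\exists\delta_D$, so $\vdash\mu\to\exists\delta_D$. As $\delta_D$ is boxed, $\mathsf{Min}$ gives $\vdash\mu\to\nx\ev\delta_D$. Any point realizing $\fv$ contains $\mu$. So by Proposition \ref{key}, applied to $\neg\delta_D$, some point containing $\delta_D$ realizes a state $\fv'\in\rho(\fv)$. By Lemma \ref{sub}.1, every element of $\fv'$ has its type in $D$. Sending it to an element of $K$ of the same type shows that $\fv'\sqsubseteq\fw$, as claimed.

Let $X$ be the set of realizing paths $\vec\fv$ with the following property: for every finite path $\fw_0,\dots,\fw_k$ there are infinitely many $n$ such that $\fv_{n+i}\sqsubseteq\fw_i$ for all $i\leq k$. By the claim and Lemma \ref{cont}, any finite path can be extended by such a block. There are only countably many finite paths, so these extensions can be interleaved with those that make a path realizing. Thus $X$ is ample, and it satisfies $\varphi$. By definition, every orbit in $X$ meets every basic open set, so $X$ is minimal.
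\end{proof}

The statement for $\mathsf{DTL}^\ast+\mathsf{Ax}_\forall+\mathsf{Min}$ is Conjecture 15.1 of \cite{axiom}.

\section{Conclusions and future work}\label{secconc}

The tangled closure can be dispensed with in axiomatizing $\mathcal{DTL}$. What $\KM$ lacks is induction for the existence of a simulation, and this principle can be expressed in $\mathsf L$ by a rule or by axioms.

Neither of our calculi is finite, since $\SInd$ has an instance for each finite preorder and $\Unf$ for each palette. Theorem \ref{variables} excludes finite calculi made of safe rules. It does not cover rules with fresh variables, and we do not know whether finitely many of those suffice. The axioms $\Unf$ are also very long, and it would be worthwhile to find shorter ones, as well as an analogue of Theorem \ref{orthodox} for Alexandrov spaces. Finally, Lemmas \ref{split} and \ref{palette} use the reflexivity of $\ps$. Versions of them for the Cantor derivative would be a natural first step towards extending \cite{untangled} beyond scattered spaces.

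\end{document}
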